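# Optimal Edge Current Estimates for Two-Edge Quantum Hall Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electron in a constant magnetic field, confined to a strip, carries currents along the two edges. Hislop and Soccorsi bounded these currents from below for strong fields and short energy intervals. We remove both restrictions and obtain the best constant, for every even convex confining potential and for sharp potentials up to an optimal energy. For sharp and steep power walls we determine the size of this constant, uniformly in the field, the width of the strip and the height of the walls. We also study the largest impurity potential under which the currents persist. Near a spectral threshold its size is asymptotic to the distance to that threshold. In the middle of the $n$th Landau gap of a wide Dirichlet strip it is only of order $n^{-1/3}B$.

## 1. Introduction and Main Results

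Edge currents are one of the basic mechanisms in the theory of the integer quantum Hall effect. A device with two parallel edges is modeled by
$$H_0=p_x^2+(p_y-Bx)^2+V_0(x),\qquad B>0,$$
where $V_0$ is a confining potential. The Landau levels are $E_n=(2n+1)B$. The current carried by a state $\psi$ is $\langle\psi,V_y\psi\rangle$, where $V_y=p_y-Bx$. We consider three types of confinement, which we call *admissible*.

- **(C)** $V_0\ge0$ is even, convex and nonconstant. Examples are the parabolic channel of [EJK] and the power potentials $\mathcal V_0(|x|-L/2)_+^p$, $p\ge1$.
- **(S)** $V_0=\mathcal V_0\chi_{\{|x|>L/2\}}$ is the sharp potential, with $\mathcal V_0,L>0$.
- **(D)** $V_0=0$ on $|x|<L/2$, with Dirichlet conditions at $x=\pm L/2$.

We put $E_*=\mathcal V_0+B$ in case (S), and $E_*=\infty$ otherwise.

The Fourier transform in $y$ decomposes $H_0$ into the operators $h_0(k)=p_x^2+(k-Bx)^2+V_0$. Their eigenvalues $\omega_0(k)<\omega_1(k)<\cdots$ are the dispersion curves. We call $\mathcal T=\{\omega_j(0):j\ge0\}$ the set of *thresholds*.

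Hislop and Soccorsi [HS, Theorem 2.1] treat states with energy in
$$\Delta_n=[(2n+a)B,(2n+c)B],\qquad 1<a<c<3,$$
that favor one edge. For sharp and power potentials they bound the current from below by a multiple of
$$(a-1)^2(3-c)^2B^{1/2}.\tag{1.1}$$
They require $B$ to be large, $c-a$ to be small, and the walls to be high. Their constant for power potentials tends to zero as $\mathcal V_0\to\infty$.

### 1.1 Main Results

1. **All fields and widths.** For every admissible potential, the current bound holds with the best constant on every interval of length at most $2B$ below $E_*$. This constant is positive exactly when the interval contains no threshold (Theorem 2.1). Above $E_*$ the current can be reversed (Proposition 2.2).

2. **The size of the current.** For the potentials of [HS] we give a two-sided estimate of the group velocity, uniform in $B$, $L$ and $\mathcal V_0$ (Theorem 2.2). In the regime of [HS], it replaces (1.1) by the exact order
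$$(a-1)\sqrt{\log\big(2+\tfrac1{a-1}\big)}\;B^{1/2}.$$

3. **Impurities.** At distance $d_E\ll B$ from $\mathcal T$, the currents persist under bounded potentials of size $(1-o(1))d_E$, which is optimal (Corollary 3.1). Just above a Landau level, the estimate of [HS, Theorem 2.2] requires size $O(d_E^5/B^4)$. The natural conjecture that size $<d_E$ always suffices is false (Theorem 3.2).

Two facts about the dispersion curves underlie these results. Below $E_*$, consecutive curves are more than $2B$ apart. In cases (C) and (D), every curve is strictly convex.

We do not find the exact critical impurity size in the middle of the low gaps, and we do not address the spectral type of the randomly perturbed strip.

### 1.2 Related Work

In case (D), Geiler and Senatorov [GS] proved that $k\omega_j'(k)>0$ for $k\neq0$ and that $\omega_j''(0)>0$. Mourre estimates for this model appear in [BRS, BHRS].

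For the Dirichlet half-plane, De Bièvre and Pulé [DP, after Lemma 2.1] observed convexity and separation of the curves numerically and left both unproved. Appendix 1 proves both, in that geometry as well. Half-plane convexity is closely related to the work of Elbert and Muldoon [EM] on zeros of Hermite functions as functions of the order. Hislop, Popoff and Soccorsi [HPS] found the law $\delta\sqrt{|\log\delta|}$ for the half-plane velocity at height $\delta B$ above a Landau level. Theorem 2.2 extends this law to two edges at any distance and to penetrable walls.

### 1.3 Contents

Section 2 treats the unperturbed strip, Section 3 impurity potentials, and Section 4 the cylinder. Appendix 1 proves convexity and separation of the dispersion curves. Appendix 2 contains the estimates near a Landau level.

## 2. Edge Currents for Two-Edge Geometries

### 2.1 Basic Analysis of Two-Edge Geometries

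The following facts are standard; see [HS, Section 2.1 and Appendix 1]. The functions $\omega_j$ are even and analytic, and $\omega_j>E_j$. As $|k|\to\infty$ they tend to $E_j+\mathcal V_0$ in case (S), and to $\infty$ otherwise. The real normalized eigenfunctions $\varphi_j(\cdot;k)$ satisfy
$$\omega_j'(k)=2\langle\varphi_j,(k-Bx)\varphi_j\rangle .\tag{2.1}$$

A dilation replaces $(B,L,k,V_0)$ by $(1,B^{1/2}L,B^{-1/2}k,B^{-1}V_0(B^{-1/2}\cdot))$. It divides energies by $B$ and velocities by $B^{1/2}$. **We therefore take $B=1$ in all proofs.** In the variable $t=x-k$, the strip becomes $(-s,b)$, where
$$b=L/2-k,\qquad s=L/2+k .$$
Differentiating in this frame gives $\omega_j'=\int V_0'\varphi_j^2$. For the two piecewise constant cases this reads
$$\omega_j'=\mathcal V_0\big(\varphi_j(b)^2-\varphi_j(-s)^2\big)\ \text{ in (S)},\qquad \omega_j'=\varphi_j'(b)^2-\varphi_j'(-s)^2\ \text{ in (D)}.\tag{2.2}$$
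We write $\psi_m$ for the normalized Hermite functions.

In case (S), an eigenfunction of energy $E\le E_*$ has no zero in $|x|\ge L/2$. Otherwise $E-\mathcal V_0\le1$ would be a Dirichlet eigenvalue of $-\partial_t^2+t^2$ on a half-line, and all such eigenvalues exceed $1$.

**Proposition 2.1.** *Let $V_0$ be admissible.*

1. *In cases (C) and (D), $\omega_j''(k)>0$ for all $j$ and $k$.*
2. *If $k\ne0$ and $\omega_j(k)\le E_*$, then $k\omega_j'(k)>0$. If $\omega_j(0)<E_*$, then $\omega_j''(0)>0$.*
3. *If $\omega_{j+1}(k)\le E_*$, then $\omega_{j+1}(k)-\omega_j(k)>2B$.*

Parts 1 and 3 are Lemmas 5.2 and 5.3. In cases (C) and (D), part 2 follows from part 1 by evenness. Case (S) is proved in Section 2.3. By part 2, if $\omega_j(k)\le E_*$, then $\omega_j$ increases strictly on $[0,|k|]$.

### 2.2 Estimation of the Edge Current for a Strip

Let $P_0(\cdot)$ be the spectral family of $H_0$, and let $\beta_j(k)=\langle\varphi_j(\cdot;k),\hat\psi(\cdot,k)\rangle$. As in [HS], the left edge is selected by the condition
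$$|\beta_j(k)|^2\ge(1+\gamma^2)|\beta_j(-k)|^2,\qquad k<0,\tag{2.3}$$
for some $\gamma>0$. We set
$$\Gamma=\frac{\gamma^2}{2+\gamma^2},\qquad \mathfrak v(\Delta)=\tfrac12\inf\{|\omega_j'(k)|:\ \omega_j(k)\in\Delta\}.$$

**Theorem 2.1.** *Let $V_0$ be admissible, let $B>0$, and let $\Delta\subset(-\infty,E_*]$ be an interval with $|\Delta|\le2B$. If $\psi=P_0(\Delta)\psi$ satisfies (2.3), then*
$$-\langle\psi,V_y\psi\rangle\ge\Gamma\,\mathfrak v(\Delta)\|\psi\|^2.\tag{2.4}$$
*Suppose that $\Delta=[E_-,E_+)$ meets the spectrum and that $E_+<E_*$. Then the constant in (2.4) is the best possible, and it is positive if and only if $\Delta\cap\mathcal T=\emptyset$.*

**Proof.** By Proposition 2.1(3), each $h_0(k)$ has at most one eigenvalue in $\Delta$. There are therefore no cross terms, and (2.1) gives
$$-\langle\psi,V_y\psi\rangle=\frac12\sum_j\int_{k<0}\big(|\beta_j(k)|^2-|\beta_j(-k)|^2\big)|\omega_j'(k)|\,dk .$$
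Condition (2.3) says that the difference in parentheses is at least $\Gamma(|\beta_j(k)|^2+|\beta_j(-k)|^2)$. This proves (2.4).

Let $\omega_j(k_0)\in[E_-,E_+)$ with $k_0\le0$. Concentrate $\beta_j$ on $(k_0-\epsilon,k_0)$ and on its reflection, with equality in (2.3). The normalized current $-\langle\psi,V_y\psi\rangle/\|\psi\|^2$ tends to $\frac12\Gamma|\omega_j'(k_0)|$ as $\epsilon\to0$. Hence the constant is optimal.

A threshold in $\Delta$ gives $\mathfrak v=0$. If there is none, only the finitely many curves with $\omega_j(0)<E_-$ meet $\Delta$. For these, $\omega_j^{-1}(\overline\Delta)$ is compact and avoids $0$, so $\mathfrak v>0$. ∎

In cases (C) and (D), convexity shows that for a threshold-free interval the infimum is attained at energy $E_-$. It does not depend on $E_+$.

### 2.3 The Sharp Confining Potential

The sharp potential is not convex, so it needs a separate argument. We use the amplitude-phase form of solutions [Mi], with the amplitude given by Durand's integral [Du]. We verify the properties that we need.

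**Lemma 2.1.** *For $E>0$ there is $c_E>0$ such that*
$$M(t)=c_E\int_0^\infty e^{-E\xi+t^2\tanh\xi}\,\frac{d\xi}{\sqrt{\sinh2\xi}}$$
*satisfies*
$$\tfrac12MM''-\tfrac14M'^2+(E-t^2)M^2=1.\tag{2.5}$$
*The function $M$ is even, log-convex and unbounded, and all its derivatives are positive on $(0,\infty)$. Every real solution of $\varphi''=(t^2-E)\varphi$ has the form $A\sqrt M\sin\theta$, where $\theta'=1/M$ and*
$$A^2=\frac{\varphi^2}{M}+M\Big(\varphi'-\frac{M'}{2M}\varphi\Big)^2.\tag{2.6}$$

**Proof.** The qualitative properties hold because $M$ is a positive mixture of the functions $e^{Tt^2}$, $0<T<1$. Put $T=\tanh\xi$ and $K=e^{Tt^2}(\sinh2\xi)^{-1/2}$. Then
$$K_{ttt}-4t^2K_t-4tK=-4\big[t(1-3T^2)+2t^3T(1-T^2)\big]K=-4K_{t\xi}.$$
Since $K_t\to0$ as $\xi\to0$, integration by parts gives $M'''=4(t^2-E)M'+4tM$. The left side of (2.5) is therefore constant. It is positive at $t=0$, which fixes $c_E$.

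Equation (2.5) says that $Y=\sqrt M$ solves $Y''=(t^2-E)Y+Y^{-3}$. The remaining assertions follow by substitution. ∎

For $E\le\mathcal V_0+1$, let $f$ be the positive solution of $f''=(t^2+\mathcal V_0-E)f$ that decays at $+\infty$. Its logarithmic derivative $\kappa=-f'/f$ satisfies
$$\kappa'=\kappa^2-t^2-\mathcal V_0+E.\tag{2.7}$$

**Lemma 2.2.** *For $t\ge0$, the functions $\kappa,\kappa',\kappa''$ are nonnegative, and $|\kappa(-t)|\le\kappa(t)$.*

**Proof.** If $E=\mathcal V_0+1$, then $\kappa=t$. Otherwise $\nu=(1+\mathcal V_0-E)/2$ is positive, and
$$f(t)=e^{-t^2/2}\int_0^\infty\xi^{\nu-1}e^{-\xi^2/4-t\xi}\,d\xi .$$
Thus $\kappa-t$ is the mean, and $1-\kappa'$ the variance, of a probability density on $(0,\infty)$. In particular $\kappa>t$ and $\kappa'<1$ on $\mathbb R$.

By (2.7), $\kappa''=2\kappa\kappa'-2t$. If $\kappa'$ were negative at some $t\ge0$, it would decrease from there on, contradicting $\kappa>0$. So $0\le\kappa'<1$ on $[0,\infty)$. The same argument, applied to $\kappa'''=2\kappa\kappa''+2(\kappa'^2-1)$, shows that $\kappa''\ge0$ there.

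For $t\ge0$ we have $\kappa(-t)>-t>-\kappa(t)$. Finally, $f(t)f(-t)$ is a positive multiple of the diagonal Green function of the oscillator at energy $E-\mathcal V_0<1$. By Mehler's formula, this Green function is
$$\int_0^\infty e^{(E-\mathcal V_0)\xi-t^2\tanh\xi}(2\pi\sinh2\xi)^{-1/2}\,d\xi .$$
It decreases on $t\ge0$, so $\kappa(-t)\le\kappa(t)$. ∎

**Proof of Proposition 2.1(2) in case (S).** Let $k>0$ and $E=\omega_j(k)\le E_*$. The eigenfunction $\varphi$ satisfies $\varphi'(b)=-\kappa(b)\varphi(b)$ and $\varphi'(-s)=\kappa(s)\varphi(-s)$. Evaluating (2.6) at the two edges gives
$$G(b)\varphi(b)^2=G(s)\varphi(-s)^2,\qquad G=\frac1M+M\Big(\kappa+\frac{M'}{2M}\Big)^2 .$$
Since $M$ is even, Lemma 2.2 gives $G(-t)\le G(t)$ for $t\ge0$. By (2.5) and (2.7),
$$G=\tfrac12M''+M'\kappa+M(\kappa'+\mathcal V_0).$$
Lemmas 2.1 and 2.2 now give $G'>0$ on $(0,\infty)$. As $|b|<s$, we get $G(b)<G(s)$. Hence, by (2.2),
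$$\omega_j'(k)=\mathcal V_0\,\varphi(b)^2\big(1-G(b)/G(s)\big)>0 .$$
If $\omega_j(0)<E_*$, divide by $k$ and let $k\to0$. This gives $\omega_j''(0)=2\mathcal V_0(\varphi^2G'/G)(L/2)>0$. ∎

The energy $E_*$ cannot be raised.

**Proposition 2.2.** *Let $B,L>0$ and $0<\epsilon<2$. There are arbitrarily large $\mathcal V_0$ for which some $j$ and some $k>0$ satisfy $\omega_j(k)=E_*+\epsilon B$ and $\omega_j'(k)<0$.*

**Proof.** The lowest Dirichlet eigenvalue of $-\partial_t^2+t^2$ on $(b,\infty)$ increases from $1$ to $3$ as $b$ goes from $-\infty$ to $0$. Choose $b<0$ so that it equals $1+\epsilon$, and let $f$ be the ground state. Put $k=L/2-b$ and $s=L-b$.

The regular Sturm–Liouville problem
$$-\varphi''+(t^2-1-\epsilon)\varphi=\mathcal V_0\varphi\ \text{ on }(-s,b),\qquad\varphi(b)=0,\qquad \varphi'(-s)=-\frac{f'(s)}{f(s)}\varphi(-s)$$
has arbitrarily large eigenvalues $\mathcal V_0$. Extend an eigenfunction by a multiple of $f(t)$ on the right and of $f(-t)$ on the left. The result is an eigenfunction of $h_0(k)$ with energy $\mathcal V_0+1+\epsilon$. After normalization, (2.2) gives $\omega_j'(k)=-\mathcal V_0\varphi(-s)^2<0$. ∎

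In particular, convexity in (C) cannot be weakened to monotonicity in $|x|$ if all energies are to be covered.

### 2.4 The Size of the Edge Current

Fix $\Lambda\ge1$ and $p\ge1$. We call $V_0$ *steep* if it is of type (S) or (D), or if it is the power potential with exponent $p$ and $\mathcal V_0\ge B^{(p+2)/2}$. Put $E_\Lambda=\min(\Lambda B,\mathcal V_0)$ in case (S), and $E_\Lambda=\Lambda B$ otherwise. With $\Lambda=2n+3$, this covers the potentials and energies of [HS, Theorem 2.1].

**Theorem 2.2.** *Let $V_0$ be steep and let $\omega_j(k)\le E_\Lambda$. Put*
$$\delta=\frac{\omega_j(k)-E_j}{B},\qquad\delta_0=\frac{\omega_j(0)-E_j}{B},\qquad \Phi=\sqrt{B\,(\delta^2-\delta_0^2)\log(2+1/\delta)} .$$
*There is $C$, depending only on $\Lambda$ and $p$, such that*
$$C^{-1}\Phi\le\tfrac12|\omega_j'(k)|\le C\Phi .\tag{2.8}$$
*Moreover, $\frac12|\omega_j'(k)|=(1+o(1))\Phi$ as $\delta\to0$, uniformly in $B$, $L$, $\mathcal V_0$ and $k$.*

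**Proof.** We may take $k>0$. In the variable $t$, the fiber operator is
$$-\partial_t^2+t^2+w(t-b)+w(-t-s),\tag{2.9}$$
where $w(y)=0$ for $y\le0$ and $w(y)=\mathcal V_0y^p$ for $y>0$. Here $p=0$ stands for (S), and $\mathcal V_0=\infty$ for (D). In every case $\mathcal V_0\ge1$. The statement for $\delta\to0$ is proved in Appendix 2.

Suppose that $\omega_j'(k)/\Phi$ tends to $0$ or $\infty$ along a sequence of parameters. We may fix $j$ and the type of wall. We may also assume that $\delta$ is bounded below and that $\mathcal V_0$, $b$ and $s$ converge in the extended reals.

**Step 1: The limiting operator.** The sequence $b$ is bounded above. Otherwise both walls recede and $\delta\to0$. It is also bounded below. Indeed $w\ge E_\Lambda$ on $[\Lambda,\infty)$, so $b\to-\infty$ would give $\liminf(\omega_0-E_\Lambda)\ge1$.

The bound $\omega_j\le E_\Lambda$ also excludes $L\to0$ in case (S), and $L\to0$ together with $\mathcal V_0\to\infty$. The limit of (2.9) is therefore a fiber of an admissible model or, if $s\to\infty$, its one-wall version.

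The eigenvalues converge to those of the limit by the min-max principle. For the upper bound, use test functions compactly supported where the limiting potential is finite. For the lower bound, use Fatou's lemma and the compact embedding of the oscillator form domain in $L^2$. The same holds with $k$ replaced by $k+z$, $z\in\mathbb R$.

The limiting eigenvalues are simple, and $h_0(k+z)-h_0(k)=-2zt+z^2$ is uniformly form bounded. Hence the functions $z\mapsto\omega_j(k+z)$ are holomorphic and uniformly bounded on a fixed disc. By Vitali's theorem, their derivatives converge locally uniformly.

**Step 2: The limiting velocity.** Suppose that $s$ stays bounded. If $\lim k>0$, then $\omega_j'(k)$ and $\delta-\delta_0$ have finite positive limits by Proposition 2.1(2). If $k\to0$, then $\omega_j'(k)^2/(\delta-\delta_0)$ tends to twice the second derivative of the limiting curve at $0$, which is positive.

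Suppose instead that $s\to\infty$. Then $L\to\infty$ and $\delta_0\to0$. The limit of $\omega_j'(k)$ is $\int w'(t-b)\varphi^2\,dt$ for a power wall, $\mathcal V_0\varphi(b)^2$ for a sharp wall, and $\varphi'(b)^2$ for a Dirichlet wall. Each of these is positive.

In all cases $\omega_j'(k)/\Phi$ has a finite positive limit, a contradiction. ∎

Let $d(\Delta)=B^{-1}\inf\{\omega_j(k)-\omega_j(0):\omega_j(k)\in\Delta\}$. This measures the height of $\Delta$ above the thresholds that lie below it.

**Corollary 2.1.** *Let $V_0$ be steep, let $\Delta\subset(-\infty,E_\Lambda]$ meet the spectrum, and suppose that $d=d(\Delta)>0$. Then, for all $B$ and $L$,*
$$\mathfrak v(\Delta)\ge C^{-1}B^{1/2}\,d\sqrt{\log(2+1/d)} .\tag{2.10}$$
*If $\Delta=\Delta_n$ and $BL^2\ge C\log(2+\frac1{a-1})$, then*
$$C^{-1}\le\frac{\mathfrak v(\Delta_n)}{B^{1/2}(a-1)\sqrt{\log(2+\frac1{a-1})}}\le C .$$
*The constants depend only on $\Lambda$ and $p$.*

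**Proof.** We have $\delta\ge d$ and $\delta^2-\delta_0^2\ge d\delta$, and the function $x\log(2+1/x)$ is increasing. So (2.8) gives (2.10).

As $L\to\infty$, comparison with (D) gives $\delta_0\to0$. Then (6.4), at $k=0$, gives $\log(1/\delta_0)=L^2/4+O(L)$. The width condition thus ensures that $\delta_0\le(a-1)/2$ for every $j\le n$, and so $d(\Delta_n)\ge(a-1)/2$. For the upper bound, apply (2.8) at the point where $\omega_n(k)=2n+a$. ∎

## 3. Perturbation of Edge Currents

Let $H=H_0+V_1$, with $V_1(x,y)$ real and bounded, and let $P(\cdot)$ be its spectral family. The operator
$$J=\operatorname{sgn}(p_y)\,V_y$$
measures the right-edge current minus the left-edge current. It can be estimated without any asymmetry assumption on the state.

### 3.1 Stability

As in [DP, HS], we split the state according to the energy $H_0$. The gain comes from splitting at the fixed distance $B$, which Proposition 2.1(3) permits.

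**Theorem 3.1.** *Let $V_0$ be admissible, $0<E\le E_*-B$ and $0<\eta<r\le B$. Put $\tilde\Delta=(E-r,E+r)$. Suppose that*
$$\sup_{\lambda\in\Delta}|\lambda-E|+\|V_1\|_\infty\le\eta .$$
*Then every $\psi=P(\Delta)\psi$ satisfies*
$$\langle\psi,J\psi\rangle\ge\Big[\Big(1-\frac{\eta^2}{r^2}\Big)\mathfrak v(\tilde\Delta)-\frac{2\eta}{B}\sqrt{E+B}\Big]\|\psi\|^2.\tag{3.1}$$
*If also $r\le R\le B$, and (2.3) holds whenever $|\omega_j(k)-E|<R$, then*
$$-\langle\psi,V_y\psi\rangle\ge\Big[\Gamma\Big(1-\frac{\eta^2}{r^2}\Big)\mathfrak v(\tilde\Delta)-\Big(\frac{2\eta}{B}+\frac{\eta^2}{R^2}\Big)\sqrt{E+B}\Big]\|\psi\|^2.\tag{3.2}$$

**Proof.** Let $\|\psi\|=1$, so that $\|(H_0-E)\psi\|\le\eta$. Write $\psi=\phi+\xi$ with $\phi=P_0((E-1,E+1))\psi$. Since $V_y^2\le H_0$,
$$\|V_y\xi\|^2\le\eta^2\sup_{\lambda\ge0,\ |\lambda-E|\ge1}\frac{\lambda}{(\lambda-E)^2}=\eta^2(E+1).$$
Replacing $\psi$ by $\phi$ therefore changes the expectation of $J$, or of $V_y$, by at most $2\eta\sqrt{E+1}$.

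By Proposition 2.1, $\phi$ has no cross terms, and
$$\langle\phi,J\phi\rangle=\frac12\sum_j\int_{|\omega_j-E|<1}|\omega_j'|\,|\beta_j|^2\,dk\ge\mathfrak v(\tilde\Delta)\|P_0(\tilde\Delta)\psi\|^2 .$$
Chebyshev's inequality gives $\|P_0(\tilde\Delta)\psi\|^2\ge1-\eta^2/r^2$, and (3.1) follows.

For (3.2), treat the part of $\phi$ with $|\omega_j-E|<R$ as in Theorem 2.1. The rest of $\phi$ has squared norm at most $\eta^2/R^2$, and on it $\frac12|\omega_j'|\le\sqrt{\omega_j}\le\sqrt{E+1}$. ∎

We define the *critical impurity size* $\eta_*(E)$ as the supremum of the numbers $\eta$ with the following property. For every $V_1$ with $\|V_1\|_\infty<\eta$, there are an open interval $\Delta\ni E$ and $\alpha>0$ such that $P(\Delta)JP(\Delta)\ge\alpha P(\Delta)$.

**Corollary 3.1.** *Let $V_0$ be steep, $0<E\le E_\Lambda-B$, and $0<d_E:=\operatorname{dist}(E,\mathcal T)\le B$. There is $C=C(\Lambda,p)$ such that*
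$$\max\Big\{C^{-1},\ 1-\frac{C}{[\log(2+B/d_E)]^{1/4}}\Big\}\le\frac{\eta_*(E)}{d_E}\le1 .$$

**Proof.** If $r<d_E$, then $d(\tilde\Delta)\ge d_E-r$. Take $r=(1-\epsilon)d_E$ and $\eta=(1-2\epsilon)d_E$, with $0<\epsilon<1/2$. By (2.10), the bracket in (3.1) is at least
$$d_E\big[C^{-1}\epsilon^2\sqrt{\log(2+1/d_E)}-2\sqrt\Lambda\,\big].$$
This gives the second lower bound. For the first, take $r=d_E/2$ and let $\eta$ be a small multiple of $d_E$.

A constant $V_1$ of size $d_E$ moves a threshold to $E$. Wave packets near $k=0$ then carry arbitrarily small current, so $\eta_*\le d_E$. ∎

For fixed $\gamma$ and $R=B$, (3.2) gives the same range for the net current. The choice $R=r$ is the hypothesis of [HS, Theorem 2.2]. It already allows $\eta$ of order $d_E^{3/2}B^{-1/2}$.

### 3.2 The Middle of a High Landau Gap

Corollary 3.1 suggests that $\eta_*(E)=d_E$ at every energy. This fails, and (3.1) gives the correct order in the following case.

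**Theorem 3.2.** *Consider case (D) with $E=(2n+2)B$. There are absolute constants $C$ and $n_0$ such that, for $n\ge n_0$ and $BL^2$ sufficiently large depending on $n$,*
$$C^{-1}n^{-1/3}B\le\eta_*(E)\le Cn^{-1/3}B .$$

Note that $d_E/B\to1$ as $BL^2\to\infty$.

**Proof. Step 1: The lower bound.** Let $k\geq0$, $E'=\omega_j(k)$ and $|E'-E|<1/2$, and let $\varphi$ be the normalized eigenfunction. Then $j\le n$. As in the proof of Theorem 2.2, $|b|$ is bounded independently of $L$, so $s=L-b$ is large.

By (2.6), $M(b)\varphi'(b)^2=M(s)\varphi'(-s)^2$. For large $L$ we therefore have $\varphi'(-s)^2\le\frac12\varphi'(b)^2$, and $\omega_j'(k)\ge\frac12\varphi'(b)^2$.

Extend $\varphi$ by zero. Green's formula gives $(E'-E_m)\langle\psi_m,\varphi\rangle=-[\varphi'\psi_m]_{-s}^b$. We use the classical bound $\|\psi_m\|_\infty^2\le C(m+1)^{-1/6}$ [Sz, §8.91]. By Parseval's identity,
$$1\le C\varphi'(b)^2\sum_{m\ge0}\frac{(m+1)^{-1/6}}{(E'-E_m)^2}\le Cn^{-1/6}\varphi'(b)^2 .$$
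Thus $\mathfrak v((E-\frac12,E+\frac12))\ge C^{-1}n^{1/6}$. The lower bound follows from (3.1) with $r=1/2$.

**Step 2: The unperturbed state.** Choose $k>0$ with $\omega_n(k)=E$. Take the unnormalized eigenfunction $\varphi=\sqrt M\sin\theta$, with $\theta(-s)=0$ and $\theta(b)=(n+1)\pi$. Put $\Omega(t)=\sqrt{(E-t^2)_+}$.

Log-convexity gives $\frac12MM''-\frac14M'^2\ge\frac14M'^2$. So (2.5) implies
$$1/M\ge\Omega\ \text{ on }\mathbb R,\qquad |M'|\le2\ \text{ on }[-\sqrt E,\sqrt E].$$
No nonzero solution of $\varphi''=(t^2-E)\varphi$ has $n+3$ zeros, since that would force $E>E_{n+1}$. Hence $\int_{\mathbb R}M^{-1}\le(n+2)\pi$. As $\int\Omega=(n+1)\pi$, we obtain
$$\int_{\mathbb R}(M^{-1}-\Omega)\le\pi,\qquad\int_b^\infty\Omega\le\int_b^\infty M^{-1}\le\pi .$$
The second inequality gives $b\ge\sqrt E-CE^{-1/6}$. Averaging the decreasing function $1/M$ over $[b-E^{-1/6},b]$, and using the first, gives $1/M(b)\le CE^{1/6}$. By (2.1) and (2.2),
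$$0<-2\int t\varphi^2\,dt=\frac1{M(b)}-\frac1{M(s)}\le CE^{1/6}.\tag{3.3}$$

Let $I_0=[\sqrt E/5,\,4\sqrt E/5]$. On $I_0$ we have $\Omega\le1/M\le(n+2)\pi/t$, so $1/M$ is comparable to $\sqrt E$. For large $n$, it follows that:

- consecutive zeros of $\varphi$ in $I_0$ are $O(E^{-1/2})$ apart;
- $|\varphi\varphi'|=|\frac12M'\sin^2\theta+\sin\theta\cos\theta|\le2$ on $I_0$;
- $\int\varphi^2dt=\int M^2\sin^2\theta\,d\theta\ge C^{-1}$ over every subinterval of $I_0$ of length at least $\sqrt E/10$.

**Step 3: An impurity that stops the current.** We use a localized form of the transformation of Abraham and Moses [AM]. Let $z_0$ and $z_1$ be zeros of $\varphi$ nearest to $\sqrt E/4$ and $\sqrt E/2$, and let $\chi$ be the indicator of $[z_0,z_1]$. For $\lambda\ge0$ put
$$g(t)=1+\lambda\int_{-s}^t\chi\varphi^2,\qquad V_1=\frac{4\lambda\chi\varphi\varphi'}{g}.$$
Then $g\in C^1$, $\|V_1\|_\infty\le8\lambda$, and $(g\varphi)''=(t^2-E+V_1)g\varphi$. Regard $V_1$ as a fixed function of $x$. Then $g\varphi$ is an eigenfunction of $h_0(k)+V_1$ with energy $E$.

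Since $t(g^2-1)\ge0$ everywhere, Step 2 gives
$$\int t(g^2-1)\varphi^2\,dt\ge2(g(z_1)-1)\int_{z_1}^{4\sqrt E/5}t\varphi^2\,dt\ge C^{-1}\lambda\sqrt E .$$
By (3.3) and continuity, $\int t\,g^2\varphi^2\,dt=0$ for some $\lambda\le CE^{-1/3}$. A dispersion curve of $H$ then has a critical point at $k$, with value $E$. Wave packets concentrated near $k$ have energy arbitrarily close to $E$ and arbitrarily small current. Hence $\eta_*\le8\lambda$. ∎

## 4. Bounded, Two-Edge, Cylindrical Geometry

On a cylinder of circumference $D$, the fiber operators are unchanged and $k$ ranges over $(2\pi/D)\mathbb Z$. We keep the definition of $\mathfrak v$, with the infimum over all real $k$, and put $\operatorname{sgn}0=0$.

**Theorem 4.1.** *Inequalities (2.4), (3.1) and (3.2), and the lower bounds of Corollaries 2.1 and 3.1, hold on the cylinder for every $D>0$, with the same constants.*

**Proof.** Replace the integrals over $k$ by sums. All other estimates were made fiber by fiber. The fiber $k=0$ contributes no diagonal current, because $\omega_j'(0)=0$. ∎

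## 5. Appendix 1: Convexity and Separation of the Dispersion Curves

For the lowest eigenvalue, the next lemma is the argument of Brascamp and Lieb [BL]. It rests on Prékopa's theorem that marginals of log-concave functions are log-concave [Pr]. In one dimension, nodal partitions extend it to every eigenvalue.

**Lemma 5.1.** *Let $Z\subset\mathbb R^d$ be convex. Let $U:\mathbb R\times Z\to\mathbb R$ be jointly convex, with $U(x,z)\to\infty$ as $|x|\to\infty$. On any open interval $I$, each Dirichlet eigenvalue $\lambda_j(z)$ of $-\partial_x^2+U(\cdot,z)$ is convex in $z$.*

**Proof.** By exhaustion we may assume that $I$ is bounded. Let $\lambda(\alpha,\beta,z)$ be the lowest eigenvalue of the Dirichlet operator $h$ on $(\alpha,\beta)$. With $\mathsf p_\tau$ the free heat kernel, consider
$$\int_{(\alpha,\beta)^{N+1}}\prod_{i=1}^N\mathsf p_{T/N}(x_i-x_{i-1})\,e^{-(T/N)U(x_i,z)}\,dx_0\cdots dx_N .$$
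By Prékopa's theorem, this is log-concave in $(\alpha,\beta,z)$. As $N\to\infty$ it converges to $\langle1,e^{-Th}1\rangle$, by the Feynman–Kac formula. Taking $-T^{-1}\log$ and letting $T\to\infty$ shows that $\lambda$ is jointly convex.

Next,
$$\lambda_j(z)=\min_{x_0<\dots<x_{j+1}}\ \max_{0\le i\le j}\lambda(x_i,x_{i+1},z),\tag{5.1}$$
where $x_0$ and $x_{j+1}$ are the endpoints of $I$. Indeed, the ground states of the $j+1$ subintervals have disjoint supports, so the min-max principle gives "$\le$" for every partition. The $j$ zeros of the $j$th eigenfunction give equality.

Now interpolate linearly between optimal partitions for two values of $z$. The joint convexity of $\lambda$ and (5.1) give the result. ∎

In the next two lemmas, $h(k)=-\partial_x^2+(x-k)^2+V$ acts on an open interval $I$, with Dirichlet conditions at finite endpoints. We call $(I,V)$ a *convex pair* if $V\ge0$ is convex on $\mathbb R$, and is nonconstant in case $I=\mathbb R$. This includes (C), (D) and the Dirichlet half-line.

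**Lemma 5.2.** *For a convex pair, $\omega_j''(k)>0$ for all $j$ and $k$.*

**Proof.** Lemma 5.1 gives $\omega_j''\ge0$. Suppose that $\omega_j''(k_0)=0$. Let $f\in C_0^\infty(\mathbb R)$ be real, and let $2C\ge\|f'\|_\infty^2$. The potential
$$(x-k)^2+\tau f(x-k)+C\tau^2+V(x)$$
is jointly convex in $(x,k,\tau)$ for $|\tau|\,\|f''\|_\infty<1$. Its $j$th eigenvalue is smooth and convex in $(k,\tau)$. A nonnegative Hessian with a zero diagonal entry has a zero row, so the mixed derivative vanishes at $(k_0,0)$. With $\varphi=\varphi_j$, this says that
$$0=\frac d{dk}\Big|_{k_0}\int_If(x-k)\varphi^2\,dx=2\int_If(x-k_0)\,\varphi\,(\partial_k\varphi+\varphi')\,dx .$$
As $f$ is arbitrary, $\varphi'=-\partial_k\varphi$ at $k_0$.

At a finite endpoint this gives $\varphi=\varphi'=0$, which is impossible. If $I=\mathbb R$, differentiate the eigenvalue equation in $k$ and in $x$, and add. We get $(\omega_j'(k_0)-V')\varphi=0$. So $V$ is affine and nonnegative, hence constant, a contradiction. ∎

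**Lemma 5.3.** *The gap $g=\omega_{j+1}(k)-\omega_j(k)$ exceeds $2$ for every convex pair. The same holds in case (S) when $\omega_{j+1}(k)\le E_*$.*

**Proof.** Choose both eigenfunctions positive near the right end of $I$. Put
$$\Pi=\varphi_j\varphi_{j+1},\qquad W=\varphi_j\varphi_{j+1}'-\varphi_j'\varphi_{j+1},$$
so that $W'=-g\Pi$. The function $\Pi$ is positive near the right end and negative near the left end.

We recall why $W>0$ on $I$, a classical fact (compare [Ad]). The zeros of $\varphi_j$ and $\varphi_{j+1}$ interlace, and $W$ is positive at each of them. Between these points $W$ is monotone, and it vanishes at both ends of $I$.

Let $U=(x-k)^2+V$, $\bar\omega=(\omega_j+\omega_{j+1})/2$ and $F=\varphi_j'\varphi_{j+1}'-(U-\bar\omega)\Pi$. The eigenvalue equations give $F'=\frac g2W-U'\Pi$. Also $\int2(x-k)\Pi=\frac2g\int W$. Hence
$$\Big(\frac g2-\frac2g\Big)\int_IW=\int_IV'\Pi+[F]_{\partial I}.\tag{5.2}$$
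An infinite end contributes nothing, since $F$ is integrable and so tends to zero along a sequence. Each finite end contributes a strictly positive amount, because $\varphi_j'\varphi_{j+1}'$ is positive at the right end and negative at the left end.

For $x_0\in I$, the integral of $\Pi$ to the right of $x_0$ is $W(x_0)/g>0$, and the integral to the left is $-W(x_0)/g$. If $V$ is convex, then up to an additive constant $V'$ is a positive superposition of the functions $\chi_{\{x>x_0\}}$ and $-\chi_{\{x<x_0\}}$. Since $\int\Pi=0$, we get $\int V'\Pi\ge0$, with strict inequality unless $V$ is affine on $I$.

In case (S), neither eigenfunction vanishes in $|x|\ge L/2$. So $\int V'\Pi=\mathcal V_0(\Pi(L/2)-\Pi(-L/2))>0$.

In all cases the right side of (5.2) is positive, and $g>2$. ∎

## 6. Appendix 2: Technical Estimates Near a Landau Level

We prove the last assertion of Theorem 2.2. Fix $j$ and let $E=E_j+\delta$, with $\delta$ small. The estimates use only that the profile in (2.9) satisfies $w\ge0$, and $w\ge1$ on $[1,\infty)$. All error terms are uniform in $w$, $L$ and $k\geq 0$.

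### 6.1 A Single Wall

Let $u$ be the parabolic cylinder solution of $u''=(t^2-E)u$ that decays at $+\infty$. Choose it analytic in $E$ and equal to $\psi_j$ at $E=E_j$. Put $m=-u'/u$. The standard expansion at infinity, which is locally uniform in $E$ and may be differentiated [Ol], gives
$$\log u^2=-t^2+O(\log t),\qquad m=t+O(1/t),\qquad m',\,m''=O(1).\tag{6.1}$$

Let $v$ be the solution of parity opposite to $\psi_j$ with $uv'-u'v=1$. Write $u=u_0+\frac12\epsilon(E)v$, where $u_0$ has the parity of $\psi_j$. Integrating $(u'\psi_j-u\psi_j')'=-\delta u\psi_j$ over $(0,\infty)$ gives
$$\epsilon(E)=(1+o(1))\delta.\tag{6.2}$$

Place a single wall $w(t-b)$ at a large position $b$. We show that the solution decaying to the right is proportional to $u-\sigma(b)v$ on $t\le b$, and we estimate $\sigma$.

**Lemma 6.1.** *The coefficient $\sigma$ is positive, and as $b\to\infty$,*
$$\log\sigma=-b^2+O(b),\qquad\sigma'/\sigma=-2b+O(1),\qquad\sigma''/\sigma=4b^2+O(b).$$

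**Proof.** Suppose first that $w$ is finite. For $y\ge0$, write the decaying solution as $g(y)u(b+y)$ with $g(0)=1$. Put $\rho_b(y)=u(b+y)^2/u(b)^2$. Then $(\rho_bg')'=w\rho_bg$, and $g$ is positive and decreasing.

The number $\mu(b)=-g'(0)$ is smooth in $b$, by the analytic dependence of the Weyl solution on the parameter. It equals
$$q_b[g]=\int_0^\infty(g'^2+wg^2)\rho_b\,dy,$$
and it is the infimum of $q_b[\tilde g]$ over compactly supported Lipschitz $\tilde g$ with $\tilde g(0)=1$. Matching logarithmic derivatives at $b$ gives
$$\frac1\sigma=\frac1{\mu u^2}+\frac vu .\tag{6.3}$$
For a Dirichlet wall the first term is absent.

**Step 1: Variation of $\mu$.** The tail of the integral $q_b[g]$ is $T(y)=-\rho_bgg'$. For $y\ge1$ we have $-T'=(g'^2+wg^2)\rho_b\ge2T$. The probability measure $d\pi=-T'\,dy/\mu$ therefore satisfies $\pi([y,\infty))\le e^{-2(y-1)}$.

For small $\zeta$, let $X=\log(\rho_{b+\zeta}/\rho_b)$. By (6.1), $X=\zeta X_1(y)+O(\zeta^2y)$, with $|X_1(y)|\le Cy$. We claim that
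$$\Big(\int e^{-X}d\pi\Big)^{-1}\le\frac{\mu(b+\zeta)}{\mu(b)}\le\int e^Xd\pi .$$
The upper bound follows by using cutoffs of $g$ as trial functions. For the lower bound, integration by parts and the Cauchy–Schwarz inequality give, for every trial function $\tilde g$,
$$\mu(b)=q_b(g,\tilde g)\le q_{b+\zeta}[\tilde g]^{1/2}\Big(\mu(b)\int e^{-X}d\pi\Big)^{1/2}.$$
The claim and the tail bound imply
$$\log\mu(b+\zeta)=\log\mu(b)+\zeta\int X_1\,d\pi+O(\zeta^2).$$
Hence $(\log\mu)'$ and $(\log\mu)''$ are $O(1)$. Also
$$\mu\ge\rho_b(2)\Big(\int_0^2g'^2+\int_1^2g^2\Big)\ge e^{-Cb}.$$

**Step 2: Variation of $\sigma$.** Since $(v/u)'=u^{-2}$, (6.1) gives $uv=(2b)^{-1}(1+O(1/b))$ at $t=b$. Each term $Q$ on the right of (6.3) is therefore positive and satisfies
$$Q'/Q=2b+O(1),\qquad Q''/Q=4b^2+O(b).$$
Their sum $1/\sigma$ has the same properties, which gives the two derivative estimates. Finally, $1/\sigma=u^{-2}(\mu^{-1}+uv)$ gives the estimate of $\log\sigma$. ∎

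### 6.2 Two Walls

Let $E=\omega_j(k)$ with $k\ge0$, and let $\delta\to0$. Then $b\to\infty$, because $\omega_j(k)$ is at least the $j$th eigenvalue of $-\partial_t^2+t^2+\chi_{\{t>b+1\}}$.

On $(-s,b)$, the solutions decaying to the right and to the left are
$$\varphi_R=u_0+\big(\tfrac\epsilon2-\sigma(b)\big)v,\qquad\varphi_L=u_0-\big(\tfrac\epsilon2-\sigma(s)\big)v .$$
Their Wronskian is $\epsilon-\sigma(b)-\sigma(s)$, and it vanishes at $E=\omega_j(k)$. Since $0<\sigma(s)\le\sigma(b)$, (6.2) and Lemma 6.1 give
$$\sigma(b)+\sigma(s)=(1+o(1))\delta,\qquad\log(1/\delta)=b^2+O(b).\tag{6.4}$$

At the eigenvalue, $\varphi_L=\varphi_R=:\varphi$. By Green's formula, the $E$-derivative of the Wronskian is $\|\varphi\|^2$. Now $\varphi\to\psi_j$ locally uniformly, and $\int t^2\varphi^2\le E\|\varphi\|^2$, so $\|\varphi\|\to1$. Implicit differentiation in $k$ gives
$$\omega_j'(k)=(1+o(1))\big(\sigma'(s)-\sigma'(b)\big).\tag{6.5}$$

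It suffices to consider sequences with $k>0$ along which $bk$ is bounded or tends to infinity. If $bk$ is bounded, Lemma 6.1 gives, uniformly on $[b,s]$,
$$\sigma(t)=(1+o(1))\sigma(b)e^{-2b(t-b)},\qquad\sigma''(t)=(1+o(1))4b^2\sigma(t).$$
Hence
$$\sigma'(s)-\sigma'(b)=(1+o(1))\,2b\,\sigma(b)(1-e^{-4bk}),\qquad\delta=(1+o(1))\,\sigma(b)(1+e^{-4bk}).$$
If $bk\to\infty$, Lemma 6.1 gives $\sigma(s)=o(\sigma(b))$ and $\sigma'(s)=o(b\sigma(b))$, so the last two formulas still hold. Together with (6.5), they yield
$$\omega_j'(k)=(2+o(1))\,b\,\delta\tanh(2bk).\tag{6.6}$$

Since $\omega_j$ increases on $[0,k]$, formula (6.6) holds uniformly at each $k'\in(0,k]$, with $b$ replaced by $b+k-k'$. Divide it by $\omega_j(k')-E_j$ and integrate over $k'$. If $bk$ is bounded, we obtain
$$\log(\delta/\delta_0)=(1+o(1))\log\cosh(2bk).$$
If $bk\to\infty$, we obtain $\delta/\delta_0\to\infty$. In both cases,
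$$1-\delta_0^2/\delta^2=(1+o(1))\tanh^2(2bk).$$
Inserting this and (6.4) into (6.6) gives
$$\tfrac12\omega_j'(k)=(1+o(1))\sqrt{(\delta^2-\delta_0^2)\log(1/\delta)} .$$
This completes the proof of Theorem 2.2. ∎
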